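\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Time changes and lifts of affine Volterra processes]{Time changes and Markovian lifts of affine Volterra processes: necessary and sufficient conditions}
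\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a nonnegative affine Volterra process exists, for an arbitrary locally integrable real kernel and an arbitrary L\'evy triplet. Outside an explicit lattice case, and up to a change of sign, positivity of resolvents and absence of negative jumps are necessary and sufficient. The process is then the pathwise unique solution of a time change equation and has an affine Markovian lift. No moments are assumed, and explosion is decided by an explicit series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Rough volatility models and Hawkes processes both lead to nonnegative solutions of
\begin{equation}\label{eq:V}
V_t=h(t)+\int_0^tK(t-s)\,dX_s,
\end{equation}
where $X$ is a semimartingale with differential characteristics $(\beta V,\sigma^2V,V\,m(d\xi))$. For constant $K$ these are branching processes with immigration. In that case one knows the admissible parameters \cite{KW71,DFS03}, a pathwise construction from a L\'evy process \cite{Lam67,CPU13,McC21}, and an exact test for explosion \cite{Grey74}.

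For general kernels the literature offers sufficient conditions for weak existence and uniqueness in law. The diffusion case is treated in \cite{ALP19,AE19}. Cuchiero and Teichmann \cite[Theorem 4.17]{CT20} include jumps with a second moment. They construct a Markovian lift for kernels in $L^2_\loc$ with a semigroup representation, under positivity assumptions on resolvents. Abi Jaber \cite{AJ21} reaches kernels in $L^1_\loc$, again with a second moment, under monotonicity conditions on the kernel and its resolvent of the first kind. Xu \cite{Xu24} obtains equations whose kernels are potential measures as limits of Hawkes processes. Sufficient conditions for the invariance of convex sets are given in \cite{Alf23,AAS25}, and weak solutions of Brownian time change equations in \cite{AAS26}. On the negative side, Huber \cite{Hub26} and Neuman \cite{Neu26} have just shown that for rough fractional kernels \eqref{eq:V} is not pathwise unique with respect to the driving Brownian motion.

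The purpose of this article is to establish all three parts of the classical theory for general kernels. To our knowledge none of them has been available. As in \cite{AJ21} we work with $A_t=\int_0^tV_s\,ds$ and $H(t)=\int_0^th(s)\,ds$, that is, with
\begin{equation}\label{eq:A}
A_t=H(t)+\int_0^tK(t-s)X_s\,ds,
\end{equation}
which is meaningful for every $K\in L^1_\loc$ and every continuous $H$. Nonnegativity of $V$ becomes monotonicity of $A$. If $Z$ is a L\'evy process with triplet $(\beta,\sigma^2,m)$, then \eqref{eq:A} can be written as
\begin{equation}\label{eq:TC}
A_t=H(t)+\int_0^tK(t-s)Z_{A_s}\,ds .
\end{equation}

Let us describe the method when $Z$ is a Brownian motion. Equation \eqref{eq:TC} contains no stochastic integral, so solvability passes from almost every path to every path in the support of $Z$. Linear paths force a condition on $H$. Paths with one short steep piece force the resolvents of $wK$ to be nonnegative for all $w>0$, up to the sign of $K$. Conversely, this positivity makes \eqref{eq:TC} order preserving. Every solution, adapted or not, is then squeezed between two families of stopping times. Their means solve linear equations and can be made arbitrarily close, which gives uniqueness path by path.

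Our results, collected in Theorem \ref{thm:main}, are the following.
\begin{itemize}
\item We characterize the data $(H,K,Z)$ for which a solution exists. In particular the positivity assumptions of \cite{CT20} are necessary when $Z$ has infinite variation, and the state space found there is maximal. The only data left out are the lattice pairs of Definition \ref{def:adm}, for which the characterization can fail.
\item We prove strong existence, path-by-path uniqueness and almost sure stability for \eqref{eq:TC}. This includes the rough Heston variance, in contrast to \cite{Hub26,Neu26}.
\item We obtain the Markovian lift and the affine transform formula without square integrability or monotonicity of $K$, and without moments of $m$.
\item We give a necessary and sufficient condition for explosion, for every admissible kernel and every tail of $m$.
\end{itemize}

Several ideas are borrowed. The use of supports in invariance problems goes back to \cite{SV72}. Positive resolvents are the classical source of comparison results for Volterra equations, see \cite{CN81} and, for stochastic equations, \cite{CF24}. Our treatment of \eqref{eq:TC} is modelled on the case $K=1$ in \cite{CPU13}. Explosion is governed by the equation $\psi=K*F(\psi)$, for which tests are known under regularity conditions on $K$ or $F$, see \cite{Gri81,Gris86,Myd96}, and for sufficiently heavy tails, see \cite{ADGO13,AKMS25}. One step of our proof is a version of the min-summability bound of \cite{ADGO13}.

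Section \ref{sec:tc} introduces the solution concepts and the admissible data. Necessity is proved in Section \ref{sec:support}. Section \ref{sec:comparison} contains the deterministic theory of \eqref{eq:TC} and of the Riccati equation. The main theorem is proved in Section \ref{sec:lift} and specialized in Section \ref{sec:examples}.

\subsection{Notation and some facts on convolutions}

We write $\cC$ for the continuous real functions on $\R_+$ vanishing at $0$, with locally uniform convergence, and $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$. Throughout, $K\in L^1_\loc(\R_+,\R)$ is nonzero and $U=K*1$. We use the following standard facts, see \cite{GLS90}.
\begin{itemize}
\item Convolution with $K$ maps bounded subsets of $L^\infty[0,T]$ to equicontinuous subsets of $C[0,T]$.
\item Neumann series of locally integrable kernels converge in $L^1_\loc$. Hence Gronwall's lemma holds for such kernels, and Picard iteration converges for Lipschitz nonlinearities.
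\end{itemize}
For $w\in\R$ and $f\in L^1_\loc$ let $f^w$ be the unique solution of $f^w+wK*f^w=f$. Then $R^w:=wK^w$ is the resolvent of $wK$, the map $w\mapsto K^w\in L^1_\loc$ is continuous, and $(K*x)^w=K^w*x$. Consequently
\begin{equation}\label{eq:shift}
a=H+K*x\quad\Longleftrightarrow\quad a=H^w+K^w*(x+wa).
\end{equation}
In particular $f^v=f^w+(w-v)K^w*f^v$. By the Neumann series, if $K^w\ge0$ and $H^w$ is nondecreasing for some $H\in\cC$, the same holds for all $v\le w$.

Throughout, $Z$ is a real L\'evy process which is not deterministic. Its triplet $(\beta,\sigma^2,m)$ refers to the truncation $\xi1_{\{|\xi|\le1\}}$, and $S=\operatorname{supp}(m)\setminus\{0\}$. If $Z$ has finite variation we define $d\in\R$ by $Z_y=-d\,y+\sum_{x\le y}\Delta Z_x$. Otherwise we put $d=\infty$.

\section{Time change equations and admissible data}\label{sec:tc}

\subsection{Solution concepts}

Since no moments are assumed, solutions are allowed to explode.

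\begin{definition}\label{def:sol}
Let $H\in\cC$. A \emph{clock} is a continuous nondecreasing map $a\colon\R_+\to[0,\infty]$ with $a(0)=0$. Its lifetime is $\zeta=\inf\{t:a(t)=\infty\}$.
\begin{enumerate}
\item For a c\`adl\`ag path $z$, a \emph{solution for $(H,K,z)$} is a clock with $a=H+K*z(a)$ on $[0,\zeta)$.
\item A \emph{weak solution} of \eqref{eq:A} consists of an adapted clock $A$ and a process $X$ on some stochastic basis, such that \eqref{eq:A} holds on $[0,\zeta)$ and the following is true. With $\tau_n=\inf\{t:A_t\ge n\}$, each $X^{\tau_n}$ is a semimartingale starting at $0$ with characteristics $(\beta A^{\tau_n},\sigma^2A^{\tau_n},dA^{\tau_n}\,m(d\xi))$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:spot}
Let $K\in L^2_\loc$ and $H=1*h$. The stochastic Fubini theorem, applied to $X^{\tau_n}$, gives $K*X=1*(K*dX)$ on $[0,\zeta)$. Thus $A$ solves \eqref{eq:A} if and only if it has a density $V\ge0$ which solves \eqref{eq:V} for almost every $t<\zeta$, compare \cite[Lemma 2.1]{AJ21}.
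\end{remark}

The link between the two concepts is standard.

\begin{lemma}\label{lem:tc}
For every weak solution there is, on an extension of the basis, a copy of $Z$ with $X=Z_A$ on $[0,\zeta)$. Conversely, let $Z$ be a L\'evy process in a filtration $(\cG_y)$ and let $A$ be a solution of \eqref{eq:TC} consisting of stopping times. Then $(A,Z_A)$ is a weak solution in the filtration $(\cG_{A_t})$.
\end{lemma}

\begin{proof}
If a semimartingale is constant on the intervals skipped by a time change, its characteristics transform by composition, see \cite[Chapter X]{Jac79}. This gives the converse. For the first claim let $C_y=\inf\{t:A_t>y\}$. The process $X$ is constant wherever $A$ is, and it converges at infinity on $\{A_\infty<\infty\}$. So $X_{C_y}$ has the characteristics of $Z$ stopped at $A_\infty$. If $Z'$ is an independent copy of $Z$, then $X_{C_y}+Z'_y-Z'_{y\wedge A_\infty}$ has the characteristics of $Z$. It is therefore the required L\'evy process, by \cite[Corollary II.4.19]{JS03}.
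\end{proof}

\subsection{Admissible data}

\begin{definition}\label{def:adm}
The pair $(K,Z)$ is \emph{admissible} if $Z$ has no negative jumps and $K^w\ge0$ for all real $w\le d$. The associated \emph{input cone} is
\[
\cH=\{H\in\cC: H^w\text{ is nondecreasing for all real }w\le d\}.
\]
We call $(K,Z)$ a \emph{lattice pair} if $d<\infty$ and there is $\xi\in S$ such that $S\subset\{\xi,-\xi,-2\xi,\dots\}$ and $\xi K^d$ equals a negative constant almost everywhere near $0$.
\end{definition}

The cone $\cH$ is closed in $\cC$. If $d<\infty$, only $w=d$ needs to be checked.

\begin{remark}\label{rem:sym}
The solutions of \eqref{eq:TC} do not change if $(K,Z)$ is replaced by $(-K,-Z)$. By \eqref{eq:shift} they also do not change if $(H,K,Z)$ is replaced by $(H^w,K^w,Z+w\,\id)$. The second operation turns $d$ into $d-w$ and preserves admissibility and membership in the input cone. We may therefore always assume that $d\in\{0,\infty\}$, and we then call the data \emph{normalized}.
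\end{remark}

\begin{example}\label{ex:lattice}
Let $K=h=1$, $d=0$ and $-1\in S\subset\{-1,1,2,\dots\}$. Then \eqref{eq:V} is solved by a Galton--Watson process in continuous time. If $K=1_{[0,1]}$, $h=1$ and $-Z$ is a Poisson process, it is solved by the $\{0,1\}$-valued intensity of a counter with dead time. Both pairs are lattice pairs, and neither is admissible for either choice of sign.
\end{example}

In the case of infinite variation the cone can be described explicitly. Part (i) below is a form of the Riesz representation of excessive functions.

\begin{lemma}\label{lem:cone}
Let $(K,Z)$ be admissible with $d=\infty$.
\begin{enumerate}
\item $\cH$ consists of the functions $K*G$ with $G\ge0$ nondecreasing. Equivalently, $H$ has a density $K*\mu$ for a nonnegative Radon measure $\mu$ on $\R_+$.
\item For every $t>0$ we have $\int_0^tR^w(s)\,ds\to1$ as $w\to\infty$.
\item There is $c>0$ with $U(t)\ge ct$ for $t\le1$.
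\item For $H\in\cH$ and $s,t,w>0$,
\begin{equation}\label{eq:two}
\frac{wH(t)}{1+wU(t)}\le wH^w(t)\le\frac{H(t+s)}{U(s)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\in\cH$. We have $H=H^w+K*(wH^w)$, where $K\ge0$ and $H^w$ is nonnegative and nondecreasing. This gives \eqref{eq:two} whenever $U(s)>0$, which holds for large $s$. Hence $H^w\to0$. By Helly's theorem, every sequence $w\to\infty$ has a subsequence along which $wH^w$ converges pointwise to a nondecreasing $G\ge0$, and $H=K*G$. Conversely, $(K*G)^w=K^w*G$ is nondecreasing for every such $G$. This proves (i).

Now take $H=U$, so that $wH^w=R^w*1$ and $K*G=U$. With $t_0=\inf\{t:U(t)>0\}$ we get $U(t_0+t)\le G(t)U(t_0+t)$, so $G\ge1$ on $(0,\infty)$. Since $K*(G-1)=0$, it follows that $G=1$ there. This proves (ii). As $R^w\le wK$, we obtain $U>0$ on $(0,\infty)$, and (iv) follows.

For $r\ge0$ and $w>0$ we have
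\begin{equation}\label{eq:shiftK}
K(r+\cdot)\ge(R^w*K)(r+\cdot)\ge R^w*\big(K(r+\cdot)\big).
\end{equation}
Thus $U(r+\cdot)-U(r)\in\cH$. Letting $w\to\infty$ in \eqref{eq:two} with $s=1$ yields $U(r+t)-U(r)\le U(t)U(3)/U(1)$ for $r,t\le1$. Summing over $r=0,t,2t,\ldots\le1$ gives (iii).
\end{proof}

\section{Support theorems}\label{sec:support}

Our only probabilistic input for necessity is the following result of Simon \cite{Sim01}, see also \cite[Proposition 1.1]{AD09}.

\begin{theorem}\label{thm:simon}
Let $Y$ be a real L\'evy process which has either infinite variation, or finite variation and no drift. Then $\PP[\sup_{y\le N}|Y_y|<\varepsilon]>0$ for all $N,\varepsilon>0$.
\end{theorem}

\begin{assumption}\label{ass:solv}
The data are normalized, $H\in\cC$ is nonzero, and for almost every path of $Z$ there is a solution for $(H,K,Z)$.
\end{assumption}

No measurability of these solutions is required. We call $t_0>0$ \emph{regular} if $H$ takes the value $H(t_0)$ at no other time.

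\begin{lemma}\label{lem:burst}
Under Assumption \ref{ass:solv} the function $H$ is nondecreasing. Let $t_0$ be regular and $G=H(t_0+\cdot)-H(t_0)$. Suppose that
\begin{itemize}
\item[(A)] $d=\infty$ and $c\in\R$, or
\item[(B)] $c=\xi_1+\dots+\xi_k$ with $\xi_1,\dots,\xi_k\in S$.
\end{itemize}
Then either $G+cU$ is nondecreasing, or $G+K*\Theta=0$ on some interval $[0,\delta]$, $\delta>0$. Here $\Theta$ is a function with values between $0$ and $c$ in case \textup{(A)}, and one of the constants $\xi_1+\dots+\xi_j$, $0\le j\le k$, in case \textup{(B)}.
\end{lemma}

\begin{proof}
Fix $y_0>0$. We consider functions $p_n$ which vanish on $[0,y_0]$ and equal $c$ on $[y_0+1/n,\infty)$. In between, $p_n$ is linear in case (A). In case (B) it is a step function with successive jumps $\xi_1,\dots,\xi_k$, where $k=0$ is allowed.

For large $n$, with positive probability, $Z$ is within $1/n$ of such a function uniformly on $[0,n]$. In case (A), apply Theorem \ref{thm:simon} on each of the three linear pieces to $Z$ minus a linear function, and use independence of the increments. In case (B), let $J$ collect the jumps of modulus greater than $\frac12\min_i|\xi_i|$, with $J=0$ if $k=0$. With positive probability $J$ has exactly $k$ jumps in $[0,n]$, all in $(y_0,y_0+1/n)$ and as close to $\xi_1,\dots,\xi_k$ as we like. Theorem \ref{thm:simon} applies to the independent process $Z-J$.

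We can thus choose paths $z_n$ with $|z_n-p_n|\le1/n$ on $[0,n]$ which admit solutions $a_n$. As long as $a_n(t)\le n$ we have $a_n(t)\le|H(t)|+C\int_0^t|K|$, with $C$ independent of $n$. So on each compact interval the $a_n$ are uniformly bounded for large $n$. The functions $p_n(a_n)$ have uniformly bounded variation. By Helly's theorem a subsequence converges pointwise to a function $\Theta_0$ of bounded variation. Along it $a_n$ converges to
\[
a:=H+K*\Theta_0,
\]
which is therefore nondecreasing. Moreover $\Theta_0=0$ on $\{a<y_0\}$ and $\Theta_0=c$ on $\{a>y_0\}$. The case $k=0$ shows that $H$ is nondecreasing.

Now let $y_0=H(t_0)$. We have $a=H$ until $a$ reaches $y_0$, so this happens at time $t_0$. With $\Theta=\Theta_0(t_0+\cdot)$ it follows that $a(t_0+\cdot)-y_0=G+K*\Theta$. If this nondecreasing function is positive on $(0,\infty)$, then $\Theta=c$ there, which is the first alternative. Otherwise it vanishes on some $[0,\delta]$. In case (B), $\Theta$ has bounded variation and takes values among the partial sums, so it is constant on $(0,\delta)$ for small $\delta$.
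\end{proof}

\begin{proposition}\label{prop:sign}
Let Assumption \ref{ass:solv} hold.
\begin{enumerate}
\item If $d=\infty$, then $K\ge0$ or $K\le0$.
\item Let $\xi\in S$. Then either $\xi K\ge0$, or $S\subset\{\xi,-\xi,-2\xi,\dots\}$ and $\xi K$ is a negative constant near $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $H$ is continuous, nondecreasing and nonzero, there are uncountably many regular times. For each of them $G>0$ on $(0,\infty)$.

(i) Fix a regular time. Suppose the second alternative of Lemma \ref{lem:burst}(A) occurs for some $c>0$ and for some $c'<0$. Then $G=-K*\Theta=-K*\Theta'$ on some $[0,\delta]$, with $\Theta\ge0\ge\Theta'$. On this interval
\[
G*(\Theta-\Theta')=-K*\Theta'*\Theta+K*\Theta*\Theta'=0 .
\]
Hence $\Theta=0$ almost everywhere on $[0,\delta]$, and so $G=0$ there, a contradiction. Therefore $G+cU$ is nondecreasing for all $c>0$ or for all $c<0$. Divide by $|c|$ and let $|c|\to\infty$.

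(ii) Suppose that $\xi K\ge0$ fails, and fix a regular time $t_0$. Call $\ell\in\R$ \emph{critical} if $G+\ell U$ vanishes near $0$. There is at most one critical value, and it is nonzero. Every sequence in $S$ which is eventually equal to $\xi$ has a critical partial sum. Indeed, otherwise $G+(\xi_1+\dots+\xi_k)U$ would be nondecreasing for all $k$, and dividing by $k$ would give $\xi K\ge0$.

The constant sequence shows that $n\xi$ is critical for some $n\ge1$. Replace its $n$th term by any $\xi'\in S$. Then $(n-1+j)\xi+\xi'=n\xi$ for some $j\ge0$, so $\xi'\in\{\xi,-\xi,-2\xi,\dots\}$.

Finally, there are $n$ and $\delta>0$ such that
\[
H(t_0+t)-H(t_0)=-n\xi U(t),\qquad t\le\delta,
\]
for uncountably many regular $t_0$. Among them are pairs at arbitrarily small distance $\eta>0$. For such $\eta$ we get $U(t+\eta)=U(t)+U(\eta)$ whenever $t+\eta\le\delta$. By continuity $U$ is linear on $[0,\delta]$, and $\xi U<0$ on $(0,\delta]$ because $G>0$.
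\end{proof}

\begin{theorem}\label{thm:nec}
Let $H\in\cC$ be nonzero and assume that $(K,Z)$ is not a lattice pair. Suppose that \eqref{eq:TC} has a solution for almost every path of $Z$. Then, after replacing $(K,Z)$ by $(-K,-Z)$ if necessary, the pair is admissible and $H\in\cH$.
\end{theorem}

\begin{proof}
If $d<\infty$, normalize to $d=0$. Then $H$ is nondecreasing, $S\ne\emptyset$, and $\xi K\ge0$ for all $\xi\in S$. Since $K\neq0$, this is the claim.

If $d=\infty$, Assumption \ref{ass:solv} holds for $(H^w,K^w,Z+w\,\id)$ for every real $w$. So each $H^w$ is nondecreasing, and the disjoint closed sets $\{w:K^w\ge0\}$ and $\{w:K^w\le0\}$ cover $\R$. One of them is all of $\R$, and after a change of sign it is the first. If $S$ contained a negative number, each $K^w$ would be a positive constant near $0$, by Proposition \ref{prop:sign}(ii). But if $K=\kappa>0$ near $0$, then $K^1(t)=\kappa e^{-\kappa t}$ there.
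\end{proof}

\section{Comparison theorems}\label{sec:comparison}

The arguments of this section are deterministic and use the following standing assumption.

\begin{assumption}\label{ass:adm}
The pair $(K,Z)$ is admissible and normalized, and $H\in\cH$.
\end{assumption}

In particular $K\ge0$ and $H$ is nondecreasing. We call $q\colon\R_+\to\R$ a \emph{coefficient} if it is locally Lipschitz and, in case $d=0$, nondecreasing. On any bounded interval, $q+w\,\id$ is then nondecreasing for some real $w\in[0,d]$.

\begin{lemma}\label{lem:lip}
Let $q$ be a coefficient and let $a,a'\ge0$ be continuous on $[0,T]$. If $a-a'=K*p$ for a bounded function $p\le q(a)-q(a')$, then $a\le a'$.
\end{lemma}

\begin{proof}
Choose $w$ as above for an interval containing the ranges of $a$ and $a'$, and let $L$ be a Lipschitz constant of $q+w\,\id$ on it. By \eqref{eq:shift},
\[
a-a'=K^w*\big(p+w(a-a')\big)\le LK^w*(a-a')^+ .
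\]
Gronwall's lemma gives $(a-a')^+=0$.
\end{proof}

\subsection{Maximal solutions}

Let $\D$ be the set of c\`adl\`ag paths $z$ with $z(0-):=z(0)=0$ which have no negative jumps and, in case $d=0$, are nondecreasing. Almost every path of $Z$ lies in $\D$. A \emph{relaxed solution} for $(H,z)$ on $[0,T]$ is a finite nondecreasing function of the form
\[
a=H+K*x,\qquad x\text{ measurable},\quad z(a(s)-)\le x(s)\le z(a(s)).
\]
To any $a=H+K*x$ we associate the \emph{forward curves}
\begin{equation}\label{eq:lambda}
\lambda_t(r)=H(t+r)-a(t)+\int_0^{t+r}K(t+r-s)\,x(s\wedge t)\,ds,\qquad r\ge0 .
\end{equation}
They lie in $\cC$ and satisfy
\begin{equation}\label{eq:restart}
a(t+\cdot)-a(t)=\lambda_t+K*\big(x(t+\cdot)-x(t)\big).
\end{equation}

\begin{proposition}\label{prop:max}
For every $z\in\D$ there is a solution $a=\Phi(H,z)$ for $(H,K,z)$, measurable in $(H,z)$, with the following properties.
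\begin{enumerate}
\item It dominates every relaxed solution on every interval $[0,T]$.
\item For each $y$, the function $a\wedge y$ depends only on $H$ and $z|_{[0,y]}$.
\item For $t<\zeta$, the forward curve formed with $x=z(a)$ lies in $\cH$, and
\[
a(t+\cdot)-a(t)=\Phi\big(\lambda_t,\,z(a(t)+\cdot)-z(a(t))\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First let $q$ be a globally Lipschitz coefficient with $q(0)\ge0$. Take any real $w\in[0,d]$ for which $q+w\,\id$ is nondecreasing. The Picard iteration for $a=H^w+K^w*(q+w\,\id)(a)$ preserves nonnegative nondecreasing functions. Hence $a=H+K*q(a)$ has a nondecreasing solution, which is unique by Lemma \ref{lem:lip}. Fix $t$ and let $\tilde a$ be the solution for the coefficient
\[
\tilde q(y)=q(y\wedge a(t))-w(y-a(t))^+ .
\]
By uniqueness $\tilde a=a$ on $[0,t]$. By \eqref{eq:restart}, the nondecreasing function $b=\tilde a(t+\cdot)-a(t)$ satisfies $b=\lambda_t-wK*b$, that is, $b=(\lambda_t)^w$. If $d=\infty$ this holds for all large $w$. In both cases $\lambda_t\in\cH$.

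Next let $z\in\D$ be bounded and put $z_n(y)=\sup_{y'\ge0}(z(y')-n|y-y'|)$. These are uniformly bounded Lipschitz coefficients with $z_n(0)\ge0$. They decrease to $z$, because $z$ is upper semicontinuous. By Lemma \ref{lem:lip} the corresponding solutions $a_n$ dominate all relaxed solutions and decrease to some $a$. For $n\ge k$ we have
\[
z(a_n)\le z_n(a_n)\le z_k(a_n).
\]
Since $z$ is right continuous, $z_n(a_n)\to z(a)$ pointwise. By dominated convergence $a=H+K*z(a)$, and the forward curves converge in $\cC$. Thus $\Phi(H,z):=a$ satisfies (i), and $\lambda_t\in\cH$. It is measurable by construction.

Suppose that two bounded paths agree on $[0,y]$. Up to the time at which it reaches $y$, the maximal solution for either path solves the equation for the other. By (i), the two solutions have the same minimum with $y$. We can therefore define $\Phi$ for all $z\in\D$ by $\Phi(H,z)\wedge y=\Phi(H,z(\cdot\wedge y))\wedge y$. Properties (i), (ii) and $\lambda_t\in\cH$ carry over.

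In the identity in (iii), the left side solves the restarted equation by \eqref{eq:restart}, which gives ``$\le$''. Continuing $a|_{[0,t]}$ by the right side yields a solution of the original equation, which gives ``$\ge$''.
\end{proof}

The next lemma supplies lower bounds. It needs no modulus of continuity for $z$.

\begin{lemma}\label{lem:strict}
Let $z\in\D$, $\varepsilon\in(0,1)$ and $H_\varepsilon(t)=(1-\varepsilon)H((t-\varepsilon)^+)$. Let $a$ and $a'$ be relaxed solutions on $[0,T]$ for $(H,z)$ and $(H_\varepsilon,z)$ respectively. If $a'(t_1)=0<H(t_1)$ for some $t_1\le T$, then $a'<a$ on $[t_1,T]$.
\end{lemma}

\begin{proof}
Write $a=H+K*x$ and $a'=H_\varepsilon+K*x'$. We have $a(t_1)>0$, since otherwise $x=0$ on $[0,t_1]$ and $a(t_1)=H(t_1)$. Suppose that there is a first $t>t_1$ with $a(t)=a'(t)$. For real $w\in[0,d]$ we have $(H_\varepsilon)^w=(1-\varepsilon)H^w((\cdot-\varepsilon)^+)\le(1-\varepsilon)H^w$. Since $a\ge a'$ on $[0,t]$, \eqref{eq:shift} gives
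\begin{equation}\label{eq:touch}
0\ge\varepsilon H^w(t)+\big(K^w*(x-x')\big)(t).
\end{equation}
If $d=0$, then $x'=0\le x$ on $[0,t_1]$ and $x'\le z(a')\le z(a-)\le x$ on $(t_1,t)$. So \eqref{eq:touch} with $w=0$ contradicts $H(t)>0$.

Let $d=\infty$. As $s\uparrow t$ we have $a'(s)<a(s)\le a(t)$ and $a'(s)\to a(t)$. Both $z(a'(s))$ and $z(a(s)-)$ therefore tend to $z(a(t)-)$. Hence the bounded function $x-x'$ satisfies $\liminf_{s\uparrow t}(x-x')(s)\ge0$. Multiply \eqref{eq:touch} by $w$ and let $w\to\infty$. Lemma \ref{lem:cone}(ii) and (iv) yield $0\ge\varepsilon H(t)/U(t)$, a contradiction.
\end{proof}

\subsection{The Riccati equation}

For $u\ge0$ let
\[
F(u)=-\log\E[e^{-uZ_1}]=\beta u-\tfrac12\sigma^2u^2+\int_{(0,\infty)}\big(1-e^{-u\xi}-u\xi1_{\{\xi\le1\}}\big)\,m(d\xi).
\]
This function is concave with $F(0)=0$. In the notation of \cite{CT20} it is $-\mathcal R(-u)$. For $N\ge1$ let $Z^N$ be $Z$ with its jumps larger than $N$ removed. The corresponding functions $F_N$ are coefficients, and $F_N\uparrow F$ locally uniformly.

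\begin{lemma}\label{lem:ric}
Let $f\ge0$ be continuous. The equation $\psi^N=K*(f+F_N(\psi^N))$ has a unique continuous solution $\psi^N\ge0$. These solutions increase to the smallest nonnegative continuous solution of
\begin{equation}\label{eq:ric}
\psi=K*\big(f+F(\psi)\big).
\end{equation}
This solution increases with $f$, and it is nondecreasing in time if $f$ is constant.
\end{lemma}

\begin{proof}
Choose $C>0$ with $F(u)\le C(1+u)$, and let $\bar\psi\ge0$ solve the linear equation $\bar\psi=K*(f+C+C\bar\psi)$. Fix $T$, and put $L=\max_{[0,T]}\bar\psi$ and $q=F_N(\cdot\wedge L)$. Take a real $w\in[0,d]$ such that $q+w\,\id$ is nondecreasing. Picard iteration for $\psi=K^w*(f+(q+w\,\id)(\psi))$, started at $0$, gives a solution $\psi^N\ge0$, which is nondecreasing if $f$ is constant. By Lemma \ref{lem:lip} we have $\psi^N\le\bar\psi$, so the truncation at $L$ is inactive on $[0,T]$. The same lemma gives uniqueness and monotonicity in $N$ and $f$. It also shows that $\psi^N$ lies below every nonnegative continuous solution of \eqref{eq:ric}. The limit solves \eqref{eq:ric} by dominated convergence.
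\end{proof}

Let $\psi_\varepsilon$ be this solution for $f=\varepsilon>0$, and let $\psi_0=\lim_{\varepsilon\downarrow0}\psi_\varepsilon$. Then $\psi_0$ is continuous and nondecreasing, and $\psi_0=K*F(\psi_0)$. We shall see that explosion occurs exactly when $\psi_0\ne0$.

Suppose that $\E[Z_1]=\infty$. Then $M(u):=F(u)/u$ increases to $\infty$ as $u\downarrow0$. Fix $T_0$ with $U(T_0)>0$. Fix $r_0\in(0,\frac12]$ so small that on $(0,r_0]$ the function $F$ is strictly increasing, $u\le F(u)\le1$ and $M(u)U(T_0)>1$. For $0<u\le r_0$ define the Malthusian parameter $\gamma(u)>0$ by
\begin{equation}\label{eq:gamma}
\frac{F(u)}{u}\int_0^{T_0}e^{-\gamma(u)t}K(t)\,dt=1 .
\end{equation}
It increases to $\infty$ as $u\downarrow0$. Finally define $r_k\in(0,r_0]$ and $\Sigma$ by
\begin{equation}\label{eq:Sigma}
F(r_{k+1})=r_k^2,\qquad \Sigma=\sum_{k\ge0}\frac{\log(1/r_k)}{\gamma(r_k)} .
\end{equation}

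\begin{theorem}\label{thm:series}
Let $\E[Z_1]=\infty$. Then $\psi_0\ne0$ if and only if $\Sigma<\infty$. If $d=\infty$, or if $\int_1^\infty\xi^p\,m(d\xi)<\infty$ for some $p>0$, this is equivalent to
\begin{equation}\label{eq:I}
I:=\int_0^{r_0}\frac{du}{u\,\gamma(u)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Put $y_k=\log(1/r_k)$ and $\gamma_k=\gamma(r_k)$. Note that $r_{k+1}\le r_k^2$.

\emph{Step 1: $\Sigma<\infty$ implies $\psi_0\ne0$.} There is $c>0$ such that for $u\le1$
\[
M(u/2)-M(u)\ge\frac1u\int\big(1-e^{-u\xi/2}\big)^2m(d\xi)\ge cu .
\]
Let $\delta_k=4y_k/\gamma_k$. Using \eqref{eq:gamma} and $M(u)\le1/u$, we find $k_0$ such that for $k\ge k_0$
\begin{equation}\label{eq:super}
\begin{split}
M(r_k/2)\int_0^{\delta_k}e^{-\gamma_kt}K(t)\,dt&\ge\frac{M(r_k/2)}{M(r_k)}-M(r_k/2)\,r_k^4\,U(T_0)\\
&\ge1+cr_k^2-2r_k^3U(T_0)>1 .
\end{split}
\end{equation}
Fix $\varepsilon>0$ and let $t_k=\inf\{t:\psi_\varepsilon(t)\ge r_k/2\}$. We have $\psi_\varepsilon(T_0)>0$, since otherwise $\psi_\varepsilon(T_0)=\varepsilon U(T_0)$. So $t_k\le T_0$ for large $k$.

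Let $k\ge k_0$ with $t_{k+1}<\infty$, and let $s^*\ge0$ be finite with $t_{k+1}+s^*\le t_k$. On $[0,s^*]$ consider $v(s)=F(\psi_\varepsilon(t_{k+1}+s))$. By concavity of $F$ we have $r_k^2/2\le v\le1$, and for $\delta_k\le s\le s^*$
\[
v(s)\ge M(r_k/2)\,\psi_\varepsilon(t_{k+1}+s)\ge M(r_k/2)\int_0^{\delta_k}K(t)v(s-t)\,dt .
\]
By \eqref{eq:super}, the minimum of $e^{-\gamma_ks}v(s)$ over $[0,s^*]$ cannot be attained at a point $s\ge\delta_k$. It is thus at least $r_k^6/2\ge r_k^7$, and so $s^*\le7y_k/\gamma_k$. Therefore $t_k\le t_{k+1}+7y_k/\gamma_k$, and $t_{k_0}\le T_0+7\Sigma$ for every $\varepsilon$. Hence $\psi_0(T_0+7\Sigma)\ge r_{k_0}/2$.

\emph{Step 2: $\psi_0\ne0$ implies $\sum_{k\ge1}y_{k-1}/\gamma_k<\infty$.} A time shift of $\psi_0$ gives a nondecreasing solution of $\psi=K*F(\psi)$ with $\psi>0$ on $(0,\infty)$. Let $v=F(\psi)$, and let $T\in(0,T_0]$ be so small that $\psi(T)\le r_0$ and $U(T)\le1$.

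Suppose the series diverges. Define a continuous increasing function $p$ backwards from $p(0)=F(r_0)$ by requiring $(\log p)'=2\gamma_k$ where $F(r_k)<p<F(r_{k-1})$. Since $F(r_{k-1})/F(r_k)\ge1/r_{k-1}$, the $k$th piece has length at least $y_{k-1}/(2\gamma_k)$. So $p$ is positive on all of $(-\infty,0]$ and tends to $0$ at $-\infty$.

Decreasing $T$, we may assume that $v(T)<p(-T)$. The continuous function $\theta\mapsto\max_{t\le T}(v(t)-p(t-\theta))$ is negative at $\theta=T$ and positive for large $\theta$. Thus for some $\theta>T$ we have $v\le p(\cdot-\theta)$ on $[0,T]$, with equality at some $t>0$. Choose $k$ with $r_k<\psi(t)\le r_{k-1}$. Since $(\gamma_j)$ is nondecreasing, $v(t-s)\le v(t)e^{-2\gamma_ks}$ for $s\le t$. This gives the contradiction
\[
\psi(t)\le v(t)\int_0^{T_0}e^{-2\gamma_ks}K(s)\,ds<\frac{v(t)}{M(r_k)}\le\frac{v(t)}{M(\psi(t))}=\psi(t).
\]

\emph{Step 3: $\psi_0\ne0$ implies $\Sigma<\infty$.} If $F(r_k)<r_k^{1/2}$, then $y_k<4y_{k-1}$. By Step 2 these indices contribute a finite amount to $\Sigma$.

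For the other indices, keep $\psi$ and $T$ from Step 2. Let $s_j$ be the time between the first visits of $\psi$ to $r_{j+1}$ and to $r_j$. For large $j$ both visits occur before $T$, so these $s_j$ are summable. Splitting the convolution at the first of the two visits gives
\[
r_j\le U(s_j)F(r_j)+U(T)F(r_{j+1})\le U(s_j)+r_j^2 .
\]
Hence $U(s_j)\ge r_j^2$, and $U(s_{k-3})\ge r_k^{1/4}$ for large $k$. If $F(r_k)\ge r_k^{1/2}$, then \eqref{eq:gamma} yields $1\ge r_k^{-1/2}e^{-\gamma_ks_{k-3}}r_k^{1/4}$. This means $y_k/\gamma_k\le4s_{k-3}$, and so $\Sigma<\infty$.

\emph{Step 4: the integral test.} By monotonicity of $\gamma$ and $y_k\ge2y_{k-1}$,
\[
\frac12\sum_{k\ge1}\frac{y_k}{\gamma_k}\le I\le\sum_{k\ge0}\frac{y_{k+1}}{\gamma_k}.
\]
A moment of order $p\in(0,1)$ gives $F(u)\le Cu^p$ for small $u$. Then $y_{k+1}\le C'y_k$, and the equivalence follows. If $d=\infty$, Lemma \ref{lem:cone}(iii) and \eqref{eq:gamma} give $\gamma(u)\ge cM(u)$ for small $u$. For $r_{k+1}\le u\le r_k^4$ we have $M(u)\ge r_k^2/u\ge u^{-1/2}$, so these intervals together contribute a finite amount to $I$. Each interval $[r_k^4,r_k]$ contributes at most $3y_k/\gamma_k$.
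\end{proof}

\section{Lifting the time changed process}\label{sec:lift}

Under Assumption \ref{ass:adm} we set $A=\Phi(H,Z)$ and $X=Z_A$. Let $(\cG_y)$ be the usual augmentation of the filtration of $Z$. By Proposition \ref{prop:max}(ii) we have $\{A_t<y\}\in\cG_y$, so each $A_t$ is a stopping time. By Lemma \ref{lem:tc}, $(A,X)$ is a weak solution in the filtration $\cF_t=\cG_{A_t}$. Its lift $(\lambda_t)$ is defined by \eqref{eq:lambda} with $(a,x)=(A,X)$, and is sent to a cemetery state at time $\zeta$. This is an integrated form of the forward curve lift of \cite{CT20,AE19}.

\begin{lemma}\label{lem:mean}
Let Assumption \ref{ass:adm} hold and let $b=\E[Z_1]$ be finite. Then $\zeta=\infty$ almost surely, and $\E[A_t]=H^{-b}(t)$.
\end{lemma}

\begin{proof}
Let $X^*_t=\sup_{s\le t\wedge\tau_n}|X_s|$. Split $X$ into its drift, its jumps larger than one, and a locally square integrable martingale. Doob's inequality gives
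\begin{equation}\label{eq:doob}
\E[X^*_t]\le C\big(1+\E[A_{t\wedge\tau_n}]\big)
\end{equation}
with $C$ independent of $n$ and $t$. Also $A_{t\wedge\tau_n}\le H(t)+(K*X^*)(t)$. By Gronwall's lemma $\E[A_{t\wedge\tau_n}]$ is bounded in $n$, so $\E[A_t]<\infty$. Wald's identity gives $\E[X_t]=b\,\E[A_t]$, and hence $\E[A]=H+bK*\E[A]$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let Assumption \ref{ass:adm} hold. Almost surely, every relaxed solution for $(H,Z)$ on every interval $[0,T]$ coincides with $A$. Moreover, for each $t$, almost surely on $\{t<\zeta\}$ the path of $Z$ is continuous at $A_t$.
\end{proposition}

\begin{proof}
Assume first that the jumps are bounded. Let $t_0=\inf\{t:H(t)>0\}$. By Lemma \ref{lem:mean}, $A=0$ on $[0,t_0]$ almost surely, which settles the case $H=0$. Otherwise, for $\varepsilon=1/2,1/3,\dots$, consider the stopping times
\[
A^\varepsilon_t=\Phi\big((1-\varepsilon)H,Z\big)\big((t-\varepsilon)^+\big).
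\]
They form a solution for $(H_\varepsilon,K,Z)$, and $\E[A^\varepsilon_t]=(1-\varepsilon)H^{-b}((t-\varepsilon)^+)$. In particular $A^\varepsilon_{t_0+\varepsilon}=0$ almost surely. By Lemma \ref{lem:strict} and Proposition \ref{prop:max}(i), outside a single null set, every relaxed solution $a$ satisfies
\[
\sup_\varepsilon A^\varepsilon\le a\le A .
\]
This applies in particular to $a=A$. Since $\E[A^\varepsilon_t]\to\E[A_t]$, the two bounds agree almost surely at all rational times. By continuity $a=A$.

For $t>t_0$ and $\varepsilon\le t-t_0$, Lemma \ref{lem:strict} also gives $A^\varepsilon_t<A_t$. The running maxima of these stopping times therefore announce $A_t$. As $Z$ is quasi-left continuous, it does not jump at $A_t$. For $t\le t_0$ we have $A_t=0$.

In general, almost surely, for every $y$ we have $Z=Z^N$ on $[0,y]$ for all large $N$. By Proposition \ref{prop:max}(ii) both assertions follow from those for the processes $Z^N$.
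\end{proof}

We can now combine the preceding sections.

\begin{theorem}\label{thm:main}
Let $K\in L^1_\loc(\R_+,\R)$ and $H\in\cC$ be nonzero, and let $Z$ be any real L\'evy process which is not deterministic.
\begin{enumerate}
\item Assume that $(K,Z)$ is not a lattice pair. Then \eqref{eq:A} has a weak solution if and only if, after replacing $(K,Z)$ by $(-K,-Z)$ if necessary, the pair is admissible and $H\in\cH$.
\end{enumerate}
From now on let $(K,Z)$ be admissible and $H\in\cH$, with the data normalized as in Remark \ref{rem:sym}.
\begin{enumerate}
\setcounter{enumi}{1}
\item For almost every path of $Z$, equation \eqref{eq:TC} has exactly one solution $A$. Each $A_t$ is a stopping time of $Z$, and every weak solution has the law of $(A,Z_A)$.
\item Almost every path $z$ of $Z$ has the following property. If $H_n\to H$ in $\cC$, $K_n\to K$ in $L^1_\loc$ and $z_n\to z$ in the Skorokhod topology, then any solutions for $(H_n,K_n,z_n)$ converge to $\Phi(H,z)$ locally uniformly on $[0,\zeta)$.
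\item The lift $(\lambda_t)$ is a time homogeneous Markov process with values in $\cH$, which is c\`adl\`ag on $[0,\zeta)$. If there is no explosion, its semigroup preserves $C_b(\cH)$.
\item Let $f>0$ be continuous and let $\psi$ be the smallest nonnegative continuous solution of \eqref{eq:ric}. Then for $0\le t<T$, on $\{t<\zeta\}$,
\[
\E\Big[e^{-\int_t^Tf(T-s)\,dA_s}1_{\{T<\zeta\}}\,\Big|\,\cF_t\Big]=\exp\Big(-\int_0^{T-t}\big(f+F(\psi)\big)(T-t-r)\,d\lambda_t(r)\Big).
\]
If there is no explosion, $f\ge0$ suffices.
\item We have $\PP[\zeta<\infty]>0$ if and only if $\E[Z_1]=\infty$ and the series $\Sigma$ in \eqref{eq:Sigma} converges. If $Z$ has infinite variation or a moment of some positive order, the series may be replaced by the integral \eqref{eq:I}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The lattice case cannot occur if $\sigma\neq0$, if $m$ is infinite, or if $K^d$ is not constant near $0$. By Example \ref{ex:lattice} it has to be excluded from the necessity part. We do not classify the solvable lattice pairs.
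\item There is no conflict with \cite{Hub26,Neu26}. The solutions constructed there share the Brownian motion $B$ in $\int\sqrt V\,dB$, whereas in (ii) we fix the Dambis--Dubins--Schwarz Brownian motion of this integral.
\end{enumerate}
\end{remark}

\begin{proof}
Necessity in (i) follows from Lemma \ref{lem:tc} and Theorem \ref{thm:nec}. Sufficiency was shown at the start of this section. Assertion (ii) follows from Proposition \ref{prop:unique} and Lemma \ref{lem:tc}.

For (iii), let $z$ be a path for which the first assertion of Proposition \ref{prop:unique} holds, and let $a_n$ be the solutions in question. Fix $T<\zeta$ and $y>A_T$. Put $T_n=T\wedge\inf\{t:a_n(t)\ge y\}$ and $x_n=z_n(a_n(\cdot\wedge T_n))$. These functions are uniformly bounded. Every subsequence has a further subsequence along which $T_n\to T'$ and $x_n\to x$ weakly-$*$ in $L^\infty[0,T]$. Then $H_n+K_n*x_n$, which equals $a_n$ on $[0,T_n]$, converges uniformly to $a:=H+K*x$. For $s<T'$ all limit points of $x_n(s)$ lie in $\{z(a(s)-),z(a(s))\}$. By Fatou's lemma, $z(a-)\le x\le z(a)$ almost everywhere on $[0,T']$. So $a$ is a relaxed solution there, and $a=A$ on $[0,T']$. Finally $a_n(T_n)\to A_{T'}<y$, which forces $T_n=T$ for large $n$.

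For (iv), on $\{t<\zeta\}$ the process $Z_{A_t+\cdot}-Z_{A_t}$ is a copy of $Z$ independent of $\cF_t$. By Proposition \ref{prop:max}(iii) and \eqref{eq:lambda}, the process $\lambda_{t+\cdot}$ is the lift built from this copy and the input $\lambda_t\in\cH$. This is the Markov property. The paths are c\`adl\`ag because those of $X$ are. Suppose that there is no explosion, a property which by (vi) is the same for all nonzero inputs. Let $H_n\to H$ in $\cH$ and drive all solutions by the same $Z$. By (iii), whose proof also covers $H=0$, we have $A^n\to A$ almost surely. By Proposition \ref{prop:unique} and Fubini's theorem, almost surely $X^n_s\to X_s$ boundedly for $s=t$ and for almost every $s<t$. Hence $\lambda^n_t\to\lambda_t$ almost surely.

For (v), the same restart argument reduces the claim to $t=0$. Assume first that the jumps are bounded. For bounded Borel $\varphi$ we have
\begin{equation}\label{eq:fub}
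\int_0^T(K*\varphi)(T-s)\,dX_s=\int_0^T\varphi(T-s)\,d(A-H)_s .
\end{equation}
Indeed, if $\varphi\in C^1$ and $\varphi(0)=0$, both sides equal $(\varphi'*K*X)(T)$ by integration by parts. The general case follows by a monotone class argument. By It\^o's formula
\[
\mathcal M_t=\exp\Big(-\int_0^t\psi(T-s)\,dX_s+\int_0^tF(\psi(T-s))\,dA_s\Big),\qquad t\le T,
\]
is a positive local martingale. By \eqref{eq:fub} with $\varphi=f+F(\psi)$, the claim is equivalent to $\E[\mathcal M_T]=1$.

Up to time $\tau_n$, the square of $\mathcal M$ is at most $e^{Cn}$ times the analogous local martingale formed with $2\psi$. So $\mathcal M^{\tau_n}$ is a martingale, and $\mathbb Q_n=\mathcal M_{T\wedge\tau_n}\PP$ is a probability measure. By Girsanov's theorem, under $\mathbb Q_n$ and up to $T\wedge\tau_n$, the drift of $X$ is a bounded multiple of $dA$, uniformly in $n$. Its jump compensator is $e^{-\psi(T-s)\xi}m(d\xi)\,dA_s\le m(d\xi)\,dA_s$. Thus \eqref{eq:doob} holds under $\mathbb Q_n$ with a constant independent of $n$. As in Lemma \ref{lem:mean} we get $\mathbb Q_n[\tau_n\le T]\le C/n$. Therefore $1\ge\E[\mathcal M_T]\ge\mathbb Q_n[\tau_n>T]\to1$.

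For unbounded jumps apply this to $A^N=\Phi(H,Z^N)$. By Proposition \ref{prop:max}(ii), on $\{T<\zeta\}$ we have $A^N=A$ on $[0,T]$ for large $N$, while $A^N_T\to\infty$ on $\{\zeta\le T\}$. The left side of the formula converges by bounded convergence, and the right side by Lemma \ref{lem:ric}.

For (vi), Lemma \ref{lem:mean} allows us to assume that $\E[Z_1]=\infty$. Letting $f=\varepsilon\downarrow0$ in (v) gives
\[
\PP[T<\zeta]=\exp\Big(-\int_0^TF(\psi_0(T-s))\,dH(s)\Big).
\]
If $\psi_0=0$, there is no explosion. Otherwise take $T$ slightly larger than $\inf\{t:H(t)>0\}+\inf\{t:\psi_0(t)>0\}$. As $F>0$ on $(0,r_0]$, the integral is then positive. Theorem \ref{thm:series} completes the proof.
\end{proof}

\section{Special cases}\label{sec:examples}

\subsection{Semigroup lifts}

In \cite{CT20} one has $K(t)=\langle g,\mathcal S_t^*\nu\rangle\in L^2_\loc$ and $h(t)=\langle g,\mathcal S_t^*\lambda_0\rangle$ for a semigroup $\mathcal S^*$ on a dual space. The state space is $\mathcal E=\bigcap_{w>0}\mathcal E^w$, where $\mathcal E^w=\{\lambda_0:h^w\ge0\}$. It is assumed in \cite[Assumption 4.9]{CT20} that $\mathcal S_r^*\nu\in\mathcal E$ for all $r>0$.

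\begin{corollary}
In this setting let $Z$ have infinite variation, let $K>0$ on a set of positive measure, and let $h\ne0$. Then \eqref{eq:V} has a nonnegative weak solution, up to its lifetime, if and only if $Z$ has no negative jumps, $\lambda_0\in\mathcal E$, and $\mathcal S_r^*\nu\in\mathcal E$ for all $r>0$.
\end{corollary}

\begin{proof}
The last condition reads $K(r+\cdot)\ge R^w*(K(r+\cdot))$ for all $r,w>0$. Letting $r\to0$ gives $K^w\ge0$, and the converse is \eqref{eq:shiftK}. The pair $(-K,-Z)$ is not admissible. Now apply Theorem \ref{thm:main}(i) and Remark \ref{rem:spot}.
\end{proof}

For such drivers a first moment is enough for a generalized Feller property of our lift, in the sense of \cite[Section 2]{CT20}.

\begin{corollary}
Let $(K,Z)$ be admissible with $d=\infty$ and $b=\E[Z_1]<\infty$. For $\kappa\ge0$ put $\varrho(H)=1+\int_0^\infty e^{-\kappa r}\,dH^{-b}(r)$. Then the semigroup $(P_t)$ of $(\lambda_t)$ is a generalized Feller semigroup on $\{H\in\cH:\varrho(H)<\infty\}$ with weight $\varrho$, and $P_t\varrho\le e^{\kappa t}\varrho$.
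\end{corollary}

\begin{proof}
The weight is lower semicontinuous. On a sublevel set the functions $H=H^{-b}-bK*H^{-b}$ are locally uniformly bounded. By \eqref{eq:two} so are the functions $G$ constructed in Lemma \ref{lem:cone}(i). The sublevel sets are therefore equicontinuous, and hence compact. Since $\varrho(H)=1+\E[\int_0^\infty e^{-\kappa r}dA_r]$, restarting at time $t$ gives $P_t\varrho\le e^{\kappa t}\varrho$. By the proof of Theorem \ref{thm:main}(iv), $P_t$ preserves bounded continuous functions $\varphi$, and $P_t\varphi\to\varphi$ pointwise as $t\downarrow0$. Both properties extend to the closure of these functions in the weighted norm.
\end{proof}

\subsection{Square-root processes and fractional kernels}

A kernel is \emph{completely positive} in the sense of \cite{CN81} if $R^w\ge0$ and $R^w*1\le1$ for all $w>0$. Completely monotone kernels have this property. For $H(t)=V_0t$ we have $(H^w)'=V_0(1-R^w*1)$, so Theorem \ref{thm:main}(i) gives the following.

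\begin{corollary}
Let $K\in L^2_\loc$ be nonzero, $V_0>0$, $\beta\in\R$ and $\sigma\ne0$. The equation
\[
V_t=V_0+\int_0^tK(t-s)\big(\beta V_s\,ds+\sigma\sqrt{V_s}\,dB_s\big)
\]
has a nonnegative weak solution with locally integrable paths if and only if $K$ or $-K$ is completely positive.
\end{corollary}

\begin{example}
Let $K\ge0$ have exponential moments of all orders, as do $e^{-t^2}$ and $1_{[0,1]}$. If $K^1\ge0$, then $K^1\le K$, and the Laplace transforms satisfy $\widehat{K^1}=\widehat K/(1+\widehat K)<1$ on all of $\R$. This is impossible, since $\widehat{K^1}$ is unbounded at $-\infty$. So for such kernels no driver of infinite variation admits a solution with nonzero input.
\end{example}

\begin{example}
Let $K(t)=t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha>0$, and let $Z$ have infinite variation and no negative jumps. The pair is admissible for $\alpha\le1$ by complete monotonicity, and not for $\alpha>1$ by Lemma \ref{lem:cone}(iii). If $\alpha\le1$ and $\E[Z_1]=\infty$, then $\gamma(u)\sim(F(u)/u)^{1/\alpha}$. Explosion therefore has positive probability if and only if
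\[
\int_{0+}\Big(\frac{u}{F(u)}\Big)^{1/\alpha}\frac{du}{u}<\infty .
\]
This is the integral of Gripenberg \cite{Gri81}, and for $\alpha=1$ it is the condition in \cite{Grey74}. For Neveu's branching mechanism, $m(d\xi)=\xi^{-2}d\xi$ on $(0,\infty)$, we have $F(u)\sim u\log(1/u)$. The classical process with $\alpha=1$ does not explode, whereas every rough version with $\alpha<1$ explodes with positive probability.
\end{example}

\end{document}
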